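\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sV}{\mathsf{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\title{Noncommutative discrete KdV equations and their complete symmetry algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all local symmetries of the noncommutative discrete potential Korteweg--de Vries (KdV) equation and of the noncommutative Hirota KdV equation, whose lowest order symmetries were recently found by Xenitidis. The order of a symmetry and its dependence on the lattice variables are arbitrary. For matrices of any size, the symmetry algebra of each equation is spanned by two commuting hierarchies, two master symmetries and an explicit finite-dimensional algebra of point symmetries. The hierarchies are given in closed form as sums over closed walks. We deduce the classification over the free skew field and compute the commutators. In particular, every symmetry of the scalar equations has exactly one noncommutative lift, and every symmetry of Hirota's equation comes from a local symmetry of the potential equation.

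{\bf Classification MSC:} 39A36, 39A14, 37K60, 37C79
\end{abstract}

\section{Introduction}

Generalised symmetries play two roles in the theory of difference equations. Their existence is a test of integrability, and their stationary equations give reductions to maps and to discrete Painlev\'e equations. It is therefore natural to ask for all the symmetries of a given equation. Lax pairs, recursion operators and master symmetries produce infinitely many, but do not show that there are no others. Solving the determining equation directly gives a complete answer only on a stencil fixed in advance.

We answer this question for the discrete potential KdV equation
\begin{equation}\label{eq:pKdV}
(u_{n,m}-u_{n+1,m+1})(u_{n+1,m}-u_{n,m+1})=r
\end{equation}
and for Hirota's KdV equation
\begin{equation}\label{eq:KdV}
w_{n+1,m+1}-w_{n,m}=r\left(w_{n,m+1}^{-1}-w_{n+1,m}^{-1}\right)
\end{equation}
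with noncommuting dependent variables \cite{FNC,BRRS}. Here $r$ is a nonzero complex constant.

For scalar variables, the five-point symmetries of \eqref{eq:pKdV} were classified in \cite{RH,TTX}, and infinite hierarchies were constructed in \cite{LP,X09,R,MWX}. The algebra which they form with a sequence of nonlocal master symmetries was computed in \cite{X11}. It is also known that a symmetry of a scalar quad equation is the sum of a function on a row and a function on a column \cite{GGH}. For noncommuting variables, the closest work is that of Xenitidis \cite{X25}. There the lowest order symmetries of \eqref{eq:pKdV} and \eqref{eq:KdV} are derived from Lax pairs and are mapped to a modified Volterra lattice and its master symmetry. We know of no earlier classification in all orders, even in the scalar case.

To state the result, let $v_{n,m}=(u_{n+1,m}-u_{n-1,m})^{-1}$ and define
\begin{equation}\label{eq:Xk}
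X_0(u_{n,m})=n\,v_{n,m}+\frac{u_{n,m}}{2r},\qquad
X_k(u_{n,m})=K^{(k)}_{n,m}:=\sum v_{i_0,m}v_{i_1,m}\cdots v_{i_{2k-2},m},\quad k\ge1 .
\end{equation}
The sum runs over the closed walks $i_0=i_{2k-2}=n$, $|i_{j+1}-i_j|=1$. Omitting $m$, the first two members are
$$K^{(1)}_n=v_n,\qquad K^{(2)}_n=v_n(v_{n+1}+v_{n-1})v_n .$$
Let $Y_k$, $k\ge0$, be obtained from $X_k$ by interchanging the lattice directions and replacing $r$ with $-r$.

We prove that, for $N\times N$ matrices, every local symmetry of \eqref{eq:pKdV} is a linear combination of the $X_k$ and $Y_k$ plus a point symmetry
\begin{equation}\label{eq:point}
X(u_{n,m})=\begin{cases} \phantom{-}C_1u_{n,m}+u_{n,m}C_2+C_3, & n+m \text{ even},\\ -C_2u_{n,m}-u_{n,m}C_1+C_4, & n+m \text{ odd},\end{cases}
\end{equation}
with constant matrices $C_i$ (Theorem \ref{thm:pKdV}). The symmetry is allowed to be any locally meromorphic function of the matrix entries, so traces, determinants, transposes and logarithms give nothing new. Theorem \ref{thm:free} is the classification over the free skew field, and Theorem \ref{thm:KdV} contains both results for \eqref{eq:KdV}.

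The proof starts from the two leading coefficients of a symmetry, as in the commutative theory of integrability conditions \cite{Y,LY,MWX}. The main task is to solve the equations for these coefficients completely when they are operators on a matrix algebra.

Section \ref{sec:set} fixes the definitions. Sections \ref{sec:pKdV} and \ref{sec:KdV} treat \eqref{eq:pKdV} and \eqref{eq:KdV}, respectively, and Section \ref{sec:con} discusses consequences and open cases. Three lemmas used for both equations are proved in the Appendix.

\section{Setting and notation}\label{sec:set}

Unless stated otherwise, the dependent variables lie in $V=\Mat_N(\C)$, $N\ge1$. We write $\tr$ for the trace on $V$ and $\Tr$ for the trace on $\End V$, so that $\Tr(h\mapsto xhy)=\tr x\,\tr y$. Indices denote absolute positions on $\Z^2$. The row index $m$ is usually omitted, and a tilde replaces $m$ with $m+1$.

A \emph{cross} is the union of one row and one column of the lattice. Equation \eqref{eq:pKdV} can be solved rationally for each of its four variables, so the matrix entries of $u$ on any cross are free coordinates on the set of solutions. Fix an arbitrary solution, and let $\cK$ be the field of germs, at that solution, of meromorphic functions of finitely many coordinates. This field does not depend on the cross, and it contains all rational functions.

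We say that $f\in\cK$ \emph{depends only on} a rectangle, finite or infinite, if it is a function of the coordinates inside that rectangle on some cross centred in it. The same then holds for every such cross. The functions depending only on the columns $a,\dots,b$ form a subfield $\cK_{[a,b]}$, and $\cK_{\le b}$, $\cK_{\ge a}$ are defined similarly. These notions apply entrywise to functions with values in $V$ or $\End V$.

\begin{definition}\label{def:sym}
A (local) symmetry is a family $F_{n,m}\in V\otimes\cK$ which solves the linearised equation and for which there is a $k$ such that every $F_{n,m}$ depends only on $[n-k,n+k]\times[m-k,m+k]$.
\end{definition}

Nothing else is assumed about the dependence on $n$ and $m$. We identify a symmetry with the derivation $X$ of $\cK$ given by $X(u_{n,m})=F_{n,m}$ and the chain rule. Symmetries form a Lie algebra. A symmetry which also changes the parameter, $X(r)=\xi\in\C$, as in \cite{X25}, reduces to Definition \ref{def:sym} after subtracting the scaling $\xi u_{n,m}/(2r)$.

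By $\partial_i f$ we denote the derivative with respect to $u_i=u_{i,m}$, in the coordinates on a cross containing row $m$. It is a linear map defined on $V$. We use it only for the extreme columns on which $f$ may depend. If $f\in\cK_{\le b}$, the cross is centred to the left of column $b$. Then $\partial_bf$ does not depend on the centre, and it vanishes exactly when $f\in\cK_{\le b-1}$. The convention for $f\in\cK_{\ge a}$ is symmetric.

\begin{definition}
A sequence $(f_m)_{m\in\Z}$ of functions is local if there is a $k$ such that every $f_m$ depends only on $[-k,k]\times[m-k,m+k]$.
\end{definition}

Finally, let $\mathfrak U$ be the free skew field over $\C$ generated by the values of $u$ on a cross. We use its standard description \cite{Am,KVV}. Its elements are rational expressions defined at some tuple of matrices, and two expressions are equal if they agree at all tuples, of all sizes, at which both are defined.

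\begin{definition}
A symmetry over $\mathfrak U$ is a solution $F_{n,m}\in\mathfrak U$ of the linearised equation given by one rational expression in $u_{n+i,m}$, $u_{n,m+j}$, $|i|,|j|\le k$, whose scalar coefficients are arbitrary functions of $n$ and $m$.
\end{definition}

All these definitions apply equally to \eqref{eq:KdV}, for which we write $\cH$ in place of $\cK$.

\section{The discrete potential KdV equation}\label{sec:pKdV}

Put $w_n=u_{n+1}-\tilde u_n$ and $e_n=w_n^{-1}$. Equation \eqref{eq:pKdV} reads $\tilde u_{n+1}=u_n-re_n$, and therefore
\begin{equation}\label{eq:vw}
v_n^{-1}=w_n-re_{n-1},\qquad \tilde v_n^{-1}=w_{n-1}-re_n .
\end{equation}
It follows that $w_{n-1}v_n^{-1}=\tilde v_n^{-1}w_n$ and $v_n^{-1}w_{n-1}=w_n\tilde v_n^{-1}$. Taking inverses gives
\begin{equation}\label{eq:id1}
v_ne_{n-1}=e_n\tilde v_n,\qquad e_{n-1}v_n=\tilde v_ne_n .
\end{equation}
Thus $\tilde v_{n+1}=e_nv_{n+1}w_{n+1}$ and $v_n=e_n\tilde v_nw_{n-1}$, which by \eqref{eq:vw} become
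\begin{equation}\label{eq:id2}
\tilde v_{n+1}=e_n+re_nv_{n+1}e_n,\qquad v_n=e_n+re_n\tilde v_ne_n .
\end{equation}

We introduce the invertible operators on $V$
$$\sA_nh=re_nhe_n,\qquad \sV_nh=v_nhv_n,\qquad \sV^{(k)}_n=\sV_n\sV_{n+1}\cdots\sV_{n+k-1}.$$
Then $\partial_{n+1}\tilde u_{n+1}=\sA_n$, and the linearisation of \eqref{eq:pKdV} is
\begin{equation}\label{eq:lin}
\tilde F_{n+1}-\sA_nF_{n+1}=F_n-\sA_n\tilde F_n .
\end{equation}
Relations \eqref{eq:id1} give $\tilde\sV_n\sA_n=\sA_{n-1}\sV_n$, and hence
\begin{equation}\label{eq:inter}
\tilde\sV^{(k)}_n\sA_{n+k-1}=\sA_{n-1}\sV^{(k)}_n .
\end{equation}

By \eqref{eq:id2}, both sides of \eqref{eq:lin} equal $e_n$ when $F_n=v_n$. The left side minus the right side equals $e_n$ for $F_n=nv_n$, and $-2re_n$ for $F_n=u_n$. So $X_1$ and $X_0$ are symmetries, as was shown in \cite{X25}. The fields \eqref{eq:point} are symmetries as well. Indeed, \eqref{eq:pKdV} is preserved by translations of either sublattice, and by the map which acts as $u\mapsto guh$ on even sites and as $u\mapsto h^{-1}ug^{-1}$ on odd sites.

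\subsection{The two hierarchies}

\begin{proposition}\label{prop:hier}
All $X_k$ and $Y_k$ are symmetries of \eqref{eq:pKdV}. For $k\ge1$,
\begin{equation}\label{eq:master}
[X_0,X_k]=-k\left(X_{k+1}+r^{-1}X_k\right),\qquad \partial_{n+k}K^{(k)}_n=-\sV^{(k)}_n .
\end{equation}
\end{proposition}

\begin{proof}
Consider the $\Z\times\Z$ matrices $S=(\delta_{i+1,j})$, $v=\diag(v_n)$, $\nu=\diag(nv_n)$ and
$$L=v^{-1}-z(S+S^{-1}),\qquad \Gamma=L^{-1}=\sum_{j\ge0}z^j\left(v(S+S^{-1})\right)^jv ,$$
where $z$ is a formal parameter. Then $\Gamma_{n,n}=\sum_{k\ge1}z^{2k-2}K^{(k)}_n$.

Let $M$ be the derivation of functions of one row with $M(u_n)=nv_n$. Since $M(L)=S\nu S^{-1}-S^{-1}\nu S$, multiplying out gives $zM(L)=S+L\nu S-S\nu L$. Hence
\begin{equation}\label{eq:MG}
zM(\Gamma_{n,n})=-(\Gamma S\Gamma)_{n,n}+n\left(\Gamma_{n,n-1}v_n-v_n\Gamma_{n+1,n}\right).
\end{equation}
The term $(\Gamma S\Gamma)_{n,n}$ is a sum over closed walks with one marked step to the right. Half of the steps of a closed walk go to the right, so this term equals $\frac12\partial_z\Gamma_{n,n}$. The entry $(n,n-1)$ of $L\Gamma=1$ and the entry $(n+1,n)$ of $\Gamma L=1$ give
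$$\Gamma_{n,n-1}=zv_n(\Gamma_{n+1,n-1}+\Gamma_{n-1,n-1}),\qquad \Gamma_{n+1,n}=z(\Gamma_{n+1,n-1}+\Gamma_{n+1,n+1})v_n .$$
Substituting in \eqref{eq:MG} and comparing powers of $z$, we find
$$M(K^{(k)}_n)=-kK^{(k+1)}_n-nv_n\left(K^{(k)}_{n+1}-K^{(k)}_{n-1}\right)v_n=-kK_n^{(k+1)}+X_k(nv_n).$$
As $K^{(k)}_n$ is homogeneous of degree $1-2k$ in $u$, this is the first relation in \eqref{eq:master}. By induction every $X_k$ is a symmetry, and interchanging the directions gives the same for $Y_k$.

Only the walk which reaches $n+k-1$ involves $u_{n+k}$. Its term is $v_n\cdots v_{n+k-1}\cdots v_n$, and differentiating it gives the second relation.
\end{proof}

\begin{remark}
The flows $X_k(v_n)=-v_n(K^{(k)}_{n+1}-K^{(k)}_{n-1})v_n$ form the modified Volterra hierarchy, whose first two members appear in \cite{X25} with the opposite sign of time. For scalar quad equations, generating series of symmetries were obtained in \cite{R} by the Gardner method. For closed formulae for the non-Abelian Volterra hierarchy, see \cite{CMW} and references therein.
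\end{remark}

\subsection{Completeness}

The flow $X_1$ is our main tool. By the chain rule, $X_1f$ is a sum of derivatives of $f$ applied to the matrices $v_{i,j}$, and $v_{i,j}\in\cK_{[i-1,i+1]}$. So for $f\in\cK_{[a,b]}$ with $a<b$ we have $X_1f\in\cK_{[a-1,b+1]}$ and
\begin{equation}\label{eq:raise}
\partial_{b+1}X_1f=-(\partial_bf)\sV_b,\qquad \partial_{a-1}X_1f=(\partial_af)\sV_a,\qquad \partial_{a-1}\partial_{b+1}X_1f=0 .
\end{equation}
The last relation holds because no $v_{i,j}$ involves both column $a-1$ and column $b+1$.

In the next three lemmas, $n$ is fixed and the equations are imposed for all $m$. Their proofs are in the Appendix.

\begin{lemma}\label{lem:const}
A local sequence $f$ in $\cK$ with $\tilde f=f$ is a complex constant.
\end{lemma}

\begin{lemma}\label{lem:schur}
A local sequence $Z$ with values in $\End V$ such that $\tilde Z\sA_n=\sA_nZ$ is a constant multiple of the identity.
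\end{lemma}

\begin{lemma}\label{lem:flux}
Let $s_n=\tr(e_{n-1}v_n)$. There is no local sequence $y$ in $\cK$ with $\tilde y-y=s_n$.
\end{lemma}

\begin{theorem}\label{thm:pKdV}
For every $N\ge1$, each symmetry of the $N\times N$ matrix equation \eqref{eq:pKdV} is, in a unique way, the sum of a point symmetry \eqref{eq:point} and a finite linear combination of $X_k$ and $Y_k$, $k\ge0$, with complex coefficients.
\end{theorem}

\begin{proof}
Let $X(u_{n,m})=F_{n,m}$ be a symmetry. We say that it has \emph{right order at most $k$} if $F_{n,m}\in\cK_{\le n+k}$ for all $n,m$. We lower this order by subtracting known symmetries. The equation is autonomous and the base solution is arbitrary, so we may move the origin whenever this is convenient.

\smallskip
\emph{Step 1: the leading coefficient.} Let $X$ have right order at most $k$, where $k\ge1$, and put $P=\partial_{n+k}F_n$. Applying $\partial_{n+k}$ to \eqref{eq:lin}, with $n$ replaced by $n-1$, gives $\tilde P\sA_{n+k-1}=\sA_{n-1}P$. By \eqref{eq:inter}, the local sequence $Z=P(\sV_n^{(k)})^{-1}$ satisfies $\tilde Z\sA_{n-1}=\sA_{n-1}Z$. Lemma \ref{lem:schur} yields
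\begin{equation}\label{eq:lead}
\partial_{n+k}F_n=-c(n)\sV^{(k)}_n ,
\end{equation}
where $c(n)\in\C$ does not depend on $m$.

\smallskip
\emph{Step 2: if $k\ge2$, then $c$ is constant.} It is enough to show that $\delta=c(1)-c(0)$ vanishes. The functions $F'_n=F_n-c(n)K^{(k)}_n$ lie in $\cK_{\le n+k-1}$. Since both $F$ and $K^{(k)}$ solve \eqref{eq:lin},
$$\tilde F'_1-\sA_0F'_1-F'_0+\sA_0\tilde F'_0=-\delta\left(K^{(k)}_0-\sA_0\tilde K^{(k)}_0\right).$$
Define a local sequence $W$ by $\partial_kF'_1=W\sV_1^{(k-1)}$. We apply $\partial_k$, which annihilates $\sA_0$ because $k\ge2$. Using \eqref{eq:inter} and \eqref{eq:master}, and cancelling $\sV_1^{(k-1)}$ on the right, we get
$$\tilde W\sA_0-\sA_0W=\delta\,(1-\sA_0\sA_{-1})\sV_0 .$$
Multiply by $\sA_0^{-1}$ on the left and take the trace. By \eqref{eq:vw} we have $\tr(w_0v_0)=N+rs_0$, so
$$\Tr\tilde W-\Tr W=\delta\left(r^{-1}(N+rs_0)^2-rs_0^2\right)=\delta\left(r^{-1}N^2+2Ns_0\right).$$
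If $\delta\ne0$, the sequence $y=\Tr W/(2N\delta)-mN/(2r)$ contradicts Lemma \ref{lem:flux}.

Thus $X-cX_k$ has right order at most $k-1$. Repeating the argument, we reach right order at most $1$.

\smallskip
\emph{Step 3: if $k=1$, then $c$ is affine in $n$.} The symmetry $[X,X_1]$ has the characteristic
\begin{equation}\label{eq:H}
H_n=-v_n(F_{n+1}-F_{n-1})v_n-X_1F_n .
\end{equation}
Its right order is at most $2$. By \eqref{eq:raise} and \eqref{eq:lead}, $\partial_{n+2}H_n=(c(n+1)-c(n))\sV_n^{(2)}$. Step 2 shows that $c(n+1)-c(n)$ is constant, so $c(n)=c_0+c_1n$. Then $X-c_0X_1-c_1X_0$ has right order at most $0$.

\smallskip
\emph{Step 4: if the right order is at most $0$, then $F_{n,m}$ depends only on column $n$.} Let $l\ge0$ be minimal such that $F_{n,m}\in\cK_{[n-l,n]}$ for all $n,m$, and suppose that $l\ge1$. We may assume that $Q=(\partial_{-l-1}F_{-1})h\ne0$ for some row and some constant $h\in V$.

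Now $[X,X_1]$ has right order at most $1$. By Step 1, $\partial_1H_0$ is a constant multiple of $\sV_0$, so $\partial_{-l-1}\partial_1H_0=0$. In \eqref{eq:H}, the term $X_1F_0$ does not contribute to this mixed derivative, by \eqref{eq:raise}, while $F_1$ and $v_0$ do not involve $u_{-l-1}$. Hence $\partial_1(v_0Qv_0)=0$. But $Q$ does not involve $u_1$, so this derivative, taken in the direction $v_0^{-1}$, equals $-2v_0Qv_0\neq0$. Therefore $l=0$.

\smallskip
\emph{Step 5: point symmetries.} We repeat Steps 1--4 with the directions interchanged. Only multiples of the $Y_k$ are subtracted, so the conclusion of Step 4 remains valid. The remaining $F_{n,m}$ depends only on column $n$ and also only on row $m$, so it is a function of $u_{n,m}$.

In the independent variables $x=u_{0,0}$, $x'=u_{0,1}$ and $w=w_{0,0}$, equation \eqref{eq:lin} becomes
$$F_{1,1}(x-rw^{-1})-F_{0,0}(x)=rw^{-1}\left(F_{1,0}(x'+w)-F_{0,1}(x')\right)w^{-1}.$$
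Differentiation in $x$ shows that $F_{1,1}$ and $F_{0,0}$ have the same constant derivative. Differentiation in $x'$ shows this for $F_{1,0}$ and $F_{0,1}$. The same holds on every quadrilateral, so $F_{n,m}(u)=\Lambda_\pm u+C_{n,m}$, where $\Lambda_\pm\in\End V$ and the sign is $(-1)^{n+m}$. The terms of degree $0$ and $-2$ in $w$ show that $C_{n,m}$ depends only on the parity of $n+m$. The terms of degree $-1$ give
\begin{equation}\label{eq:struct}
\Lambda_+(w^{-1})=-w^{-1}\Lambda_-(w)w^{-1}.
\end{equation}
This is a rational identity, so it holds for all invertible $w$.

After subtracting a symmetry \eqref{eq:point} we may assume $\Lambda_+(1)=0$, and then $\Lambda_-(1)=0$. Expanding \eqref{eq:struct} at $w=1+th$ to second order in $t$ gives $\Lambda_+=\Lambda_-=:\Lambda$ and $\Lambda(h^2)=h\Lambda(h)+\Lambda(h)h$. An additive map with this property on a prime ring of characteristic other than $2$ is a derivation \cite{He}, and linear derivations of $\Mat_N(\C)$ are inner. So $\Lambda$ has the form \eqref{eq:point} with $C_2=-C_1$.

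Uniqueness follows by comparing the leading coefficients \eqref{eq:lead} in the two directions.
\end{proof}

\subsection{The free skew field and the commutation relations}

Let $\mathfrak s$ be the span of $X_k$, $Y_k$, $k\ge0$, and of the point symmetries with characteristics
\begin{equation}\label{eq:three}
1,\qquad (-1)^{n+m},\qquad (-1)^{n+m}u_{n,m}.
\end{equation}
The $X_k$ and $Y_k$ are equivariant under simultaneous conjugation of all $u_{n,m}$. A symmetry \eqref{eq:point} is equivariant exactly when all $C_i$ are scalar. By Theorem \ref{thm:pKdV}, for each $N$ the space $\mathfrak s$ is the Lie algebra of all equivariant symmetries.

\begin{theorem}\label{thm:free}
The symmetries $X_k$, $Y_k$, $k\ge0$, and \eqref{eq:three} form a basis of the space of symmetries of \eqref{eq:pKdV} over $\mathfrak U$.
\end{theorem}

\begin{proof}
They are linearly independent symmetries for every matrix size, and hence over $\mathfrak U$. Conversely, let a symmetry $F$ be given by an expression with $d$ scalar coefficients. Let $O_N\subset\C^d$ be the set of coefficient vectors for which the expression is defined at some tuple of $N\times N$ matrices. This set is Zariski open, and block diagonal matrices show that $O_N\subset O_{jN}$. The chain $O_{1!}\subset O_{2!}\subset\cdots$ stabilises because $\C^d$ is a Noetherian space. So there is an $N_0$ such that all $F_{n,m}$ are defined on generic matrices of each size $jN_0$.

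In each of these sizes $F$ is an equivariant symmetry, so it equals a unique combination of the listed ones. Restricting to block diagonal matrices with $j$ equal blocks shows that the coefficients do not depend on $j$. The difference between $F_{n,m}$ and this combination vanishes in all sizes $jN_0$. Any tuple of matrices can be repeated along the diagonal to reach such a size, so the difference is zero in $\mathfrak U$.
\end{proof}

\begin{proposition}\label{prop:comm}
For $j,k\ge1$, in every matrix size and over $\mathfrak U$,
\begin{gather*}
[X_j,X_k]=[Y_j,Y_k]=[X_j,Y_k]=0,\qquad [X_0,Y_0]=-\tfrac1r(X_0+Y_0),\\
[X_0,X_k]=-kX_{k+1}-\tfrac kr X_k,\qquad [Y_0,X_k]=\tfrac krX_k,\\
[Y_0,Y_k]=-kY_{k+1}+\tfrac krY_k,\qquad [X_0,Y_k]=-\tfrac krY_k .
\end{gather*}
\end{proposition}

\begin{proof}
Let $\Sigma$ be the surface of solutions $u_{n,m}=(pn+qm+\gamma)\,1$, where $p,q,\gamma\in\C$, $q^2-p^2=r$ and $pq\ne0$. The fields $X_k$, $Y_k$ are tangent to $\Sigma$. With $E=p\partial_p+q\partial_q+\gamma\partial_\gamma$, their restrictions are
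\begin{align*}
X_0&=\frac{\partial_p}{2p}+\frac{E}{2r},& X_k&=\binom{2k-2}{k-1}(2p)^{1-2k}\partial_\gamma,\\
Y_0&=\frac{\partial_q}{2q}-\frac{E}{2r},& Y_k&=\binom{2k-2}{k-1}(2q)^{1-2k}\partial_\gamma .
\end{align*}
These vector fields satisfy the stated relations.

All the commutators lie in $\mathfrak s$, so it remains to see that an element of $\mathfrak s$ whose characteristic vanishes on $\Sigma$ is zero. The terms with $(-1)^{n+m}$ exclude the last two symmetries in \eqref{eq:three}. The coefficient of $n$ then excludes $X_0$ and $Y_0$. The poles at $p=0$ and $q=0$ exclude the other $X_k$ and $Y_k$, and the constant term must then vanish too.
\end{proof}

\begin{remark}
For $N=1$ these relations are known \cite{X09,X11}. The higher master symmetries of \cite{X11} begin with a multiple of $nK^{(k)}_n$ and contain potentials of conservation laws. Step 2 shows that, for $k\ge2$, no symmetry with such a leading term can be local.
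\end{remark}

\section{The discrete KdV equation}\label{sec:KdV}

Equating the two expressions for $\tilde v_{n+1}^{-1}$ provided by \eqref{eq:vw} shows that $w_n=u_{n+1}-\tilde u_n$ solves \eqref{eq:KdV}; compare \cite{BRRS}. Conversely, \eqref{eq:KdV} is the compatibility condition of the system
$$u_{n+1}-\tilde u_n=w_n,\qquad u_n-\tilde u_{n+1}=rw_n^{-1},$$
which determines $u$ from $w$ and arbitrary values $u_{0,0}$, $u_{1,0}$. We may thus regard $\cH$ as a subfield of $\cK$. Local sequences in $\cH$ are local in $\cK$, so Lemmas \ref{lem:const}--\ref{lem:flux} apply to them.

A symmetry $X$ of \eqref{eq:pKdV} acts on $w$ by $X(w_n)=F_{n+1}-\tilde F_n$. In particular,
\begin{equation}\label{eq:Xw}
X_0(w_n)=(n+1)v_{n+1}-n\tilde v_n+\frac{w_n}{2r},\qquad X_k(w_n)=K^{(k)}_{n+1}-\tilde K^{(k)}_n .
\end{equation}
By \eqref{eq:vw}, these are functions of one row of $w$. Likewise the $Y_k(w_{n,m})$ are functions of one column of $w$. The symmetry $X_1(w_n)$ is the one found in \cite{X25}, where $\alpha=-r$. By Theorem \ref{thm:pKdV}, every symmetry of \eqref{eq:pKdV} induces a symmetry of \eqref{eq:KdV}. The converse needs a proof, because $u$ is nonlocal in terms of $w$.

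\begin{theorem}\label{thm:KdV}
For every $N\ge1$, each symmetry of the $N\times N$ matrix equation \eqref{eq:KdV} is induced by a symmetry of \eqref{eq:pKdV}, which is unique up to the constants $C_3$, $C_4$ in \eqref{eq:point}. Over the free skew field, the symmetries of \eqref{eq:KdV} have the basis $X_k(w_{n,m})$, $Y_k(w_{n,m})$, $k\ge0$, and $(-1)^{n+m}w_{n,m}$.
\end{theorem}

\begin{proof}
We follow the five steps of Theorem \ref{thm:pKdV}. Orders now refer to $\cH$, and $\partial_i$ is the derivative with respect to $w_i$. We have $\partial_n\tilde w_n=\sA_n$, and a symmetry $X(w_n)=G_n$ satisfies
\begin{equation}\label{eq:linw}
\tilde G_{n+1}-\sA_{n+1}G_{n+1}=G_n-\tilde\sA_n\tilde G_n .
\end{equation}
By \eqref{eq:vw} and \eqref{eq:Xw}, $X_k$ has right order $k$ and $\partial_{n+k}X_k(w_n)=-\sV^{(k)}_{n+1}$ for $k\ge1$.

\smallskip
\emph{Step 1.} Let the right order be at most $k$, where $k\ge1$. Then $P=\partial_{n+k}G_n$ satisfies $\tilde P\sA_{n+k}=\sA_nP$. Relation \eqref{eq:inter} and Lemma \ref{lem:schur} give $P=-c(n)\sV_{n+1}^{(k)}$.

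\smallskip
\emph{Step 2.} Let $k\ge2$, $\delta=c(1)-c(0)$, $G'_n=G_n-c(n)X_k(w_n)$ and $\partial_kG'_1=W\sV_2^{(k-1)}$. From \eqref{eq:linw},
$$\tilde G'_1-\sA_1G'_1-G'_0+\tilde\sA_0\tilde G'_0=-\delta\left(X_k(w_0)-\tilde\sA_0X_k(\tilde w_0)\right).$$
Applying $\partial_k$ gives $\tilde W\sA_1-\sA_1W=\delta(1-\tilde\sA_0\sA_0)\sV_1$. We multiply by $\sA_1^{-1}$ on the right, use $\sA_0\sV_1\sA_1^{-1}=\tilde\sV_1$ and take the trace:
$$\Tr\tilde W-\Tr W=\delta\left(r^{-1}(N+rs_1)^2-r\tilde s_1^2\right)=\delta\left(r^{-1}N^2+2Ns_1-r(\tilde s_1^2-s_1^2)\right).$$
If $\delta\ne0$, then $y=(\delta^{-1}\Tr W+rs_1^2-mN^2/r)/(2N)$ contradicts Lemma \ref{lem:flux}. So $c$ is constant, and we can lower the right order to $1$.

\smallskip
\emph{Step 3.} The symmetry $[X,X_1]$ has the characteristic
\begin{equation}\label{eq:Hw}
H_n=-v_{n+1}(G_{n+1}+re_nG_ne_n)v_{n+1}-X\tilde v_n-X_1G_n .
\end{equation}
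For $k=1$ we find $\partial_{n+2}H_n=(c(n+1)-c(n))\sV^{(2)}_{n+1}$, so $c$ is affine by Step 2. Subtracting multiples of $X_1$ and $X_0$ lowers the right order to $0$.

\smallskip
\emph{Step 4.} Suppose that $G_{n,m}\in\cH_{[n-l,n]}$ for all $n,m$, with $l\ge1$, and let $Q=(\partial_{-l}G_0)h$ for a constant $h\in V$. By Step 1, $\partial_1H_0$ is a constant multiple of $\sV_1$, which involves only $w_0$ and $w_1$. Hence $\partial_{-l}H_0$ does not depend on $w_1$.

We use the cross through column $0$ and take $v_1=(w_1-re_0)^{-1}$ as a variable in place of $w_1$. In \eqref{eq:Hw}, $X\tilde v_0$ lies in $\cH_{\le0}$. The function $X_1G_0$ is affine in the matrices $v_{1,j}$, with coefficients in $\cH_{\le0}$. By \eqref{eq:id2}, each $v_{1,j}$ is in turn affine in $v_1$, with such coefficients. Since $\partial_{-l}G_1=0$, we obtain
$$(\partial_{-l}H_0)h=-rv_1e_0Qe_0v_1+(\text{terms affine in }v_1).$$
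The quadratic term must vanish, so $Q=0$. This holds at every site, and by induction on $l$ each $G_{n,m}$ depends only on column $n$.

\smallskip
\emph{Step 5.} After the same reduction in the second direction, $G_{n,m}$ is a function of $w_{n,m}$. With $x=w_{0,0}$, $y=w_{1,0}^{-1}$ and $z=w_{0,1}^{-1}$, equation \eqref{eq:linw} becomes
$$G_{1,1}(x-ry+rz)=G_{0,0}(x)+ryG_{1,0}(y^{-1})y-rzG_{0,1}(z^{-1})z .$$
Differentiating in $x$ on every quadrilateral gives $G_{n,m}(w)=\Lambda_{n,m}w+C_{n,m}$ with $\Lambda_{n+1,m+1}=\Lambda_{n,m}$. The terms of degree $2$ in $y$ give $C_{n,m}=0$. The terms of degree $1$ in $y$ and in $z$ show that $\Lambda_{n,m}$ depends only on the parity of $n+m$ and satisfies \eqref{eq:struct}. That equation was solved above, and its solutions are induced by \eqref{eq:point}.

\smallskip
If a symmetry of \eqref{eq:pKdV} induces zero, then by \eqref{eq:lin} the function $F_{n,m}$ is the same for all sites of a given parity. It is therefore constant by Lemma \ref{lem:const}. The statement over the free skew field follows from the matrix statement by the proof of Theorem \ref{thm:free}, with $w$ in place of $u$.
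\end{proof}

\section{Conclusions}\label{sec:con}

The lowest order symmetries of \cite{X25}, together with the point symmetries, generate all local symmetries of \eqref{eq:pKdV} and \eqref{eq:KdV} under commutation. Consequently, every reduction of these equations by a local symmetry is a stationary equation for a combination of the flows listed here. The Painlev\'e reduction of \eqref{eq:pKdV} in \cite{X25} uses $X_0+Y_0$, $X_1$, $Y_1$ and the two scalar translations.

Comparing Theorems \ref{thm:free} and \ref{thm:KdV} with the case $N=1$ shows that the symmetry algebra over the free skew field is isomorphic to that of the scalar equation. This is not automatic. For the usual non-Abelian Volterra lattice, the master symmetry given in \cite{A} contains a nonlocal variable which disappears in the scalar case.

Our results concern local symmetries and constant $r$. With variable lattice parameters, the scalar equation has generalised symmetries in both directions only for periodic parameters \cite{GHY}, and we have not treated its noncommutative version. The proof also uses a three-point symmetry in an essential way. It would have to be modified for the equation of \cite{MX}, whose noncommutative form with a $3\times3$ Lax pair is proposed for study in \cite{X25}.

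\section*{Appendix}

Here $\partial_i$ again refers to $u_i$. In Lemmas \ref{lem:schur} and \ref{lem:flux} we move the origin so that $n=0$.

\subsubsection*{Proof of Lemma \ref{lem:const}}

Let $T_m$ be the finite cross with centre $(0,m)$ and arms of length $k$, where $k$ comes from the definition of a local sequence. For every $m$, the same function $f$ is a function of the values of $u$ on $T_m$. We show that, for $J>5k$, the entries of $u$ on $T_0\cup T_J$ have linearly independent differentials. This implies $df=0$.

These entries are rational functions of the coordinates, so it suffices to check independence at one solution. We take $u_{n,m}=(pn+qm)\,1$ with $q^2-p^2=r$ and $pq\neq0$. There $\sA_n$ is multiplication by $\kappa=(q+p)/(q-p)$, and $\kappa\ne0,\pm1$. The tangent vectors are the solutions of \eqref{eq:lin}. They include
$$F_{n,m}=\xi^n\eta^mh,\qquad \eta=\frac{1+\kappa\xi}{\xi+\kappa},$$
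for all $h\in V$ and generic $\xi\in\C$.

Evaluate a linear relation among the differentials on these vectors, with $h$ a matrix unit. The result is an identity $\phi=\eta^J\psi$ of rational functions of $\xi$. Here $\phi$ and $\psi$ are combinations of $1$, $\xi^{\pm i}$, $\eta^{\pm i}$, $1\le i\le k$, whose coefficients are those of the relation. These $4k+1$ functions are linearly independent, because $\xi$, $\xi^{-1}$, $\eta$, $\eta^{-1}$ have their poles at the distinct points $\infty$, $0$, $-\kappa$, $-1/\kappa$.

If $\psi\ne0$, it has at most $4k$ poles, and hence at most $4k$ zeros, counted with multiplicity. Then $\eta^J\psi$ has a pole of order at least $J-4k>k$ at $\xi=-\kappa$, which is impossible for $\phi$. So $\psi=\phi=0$ and the relation is trivial. \qed

\subsubsection*{Proof of Lemma \ref{lem:schur}}

Let $\mathcal Z$ be the complex vector space of all local solutions. We first show that $\dim\mathcal Z\le N^4$, by the usual argument for linear difference equations. Choose a maximal set of solutions $Z^{(1)},\dots,Z^{(d)}$ which are linearly independent over $\cK$ at $m=0$. Then $d\le N^4$, and any solution satisfies $Z=\sum c_iZ^{(i)}$ at $m=0$, with $c_i\in\cK$. Passing to the next row is conjugation by $\sA_0$. So the $Z^{(i)}$ are independent in every row, and the relation holds there with the same $c_i$. By Cramer's rule each $c_i$, viewed as a constant sequence, is local. Lemma \ref{lem:const} gives $c_i\in\C$.

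Next we let $X_1$ act on $\mathcal Z$. By \eqref{eq:id2},
\begin{equation}\label{eq:Xe}
X_1e_0=e_0(\tilde v_0-v_1)e_0=\tilde v_1\tilde v_0e_0-e_0v_1v_0=e_0\tilde v_0\tilde v_1-v_0v_1e_0 .
\end{equation}
Hence $X_1\sA_0=\tilde\sB\sA_0-\sA_0\sB$, where $\sB h=v_1v_0h+hv_0v_1$. Differentiating $\tilde Z\sA_0=\sA_0Z$ then shows that
$$\nabla Z=X_1Z-[\sB,Z]$$
belongs to $\mathcal Z$ whenever $Z$ does. Note that $\sB\in\cK_{[-1,2]}$.

Since $\mathcal Z$ is finite-dimensional, there is a smallest interval $[a,b]\supset[0,1]$ such that all members of all its sequences lie in $\cK_{[a,b]}$. If $b\ge2$, then $\partial_bZ\ne0$ for some solution in some row. By \eqref{eq:raise}, $\partial_{b+1}\nabla Z=-(\partial_bZ)\sV_b\ne0$, which contradicts $\nabla Z\in\mathcal Z$. Thus $b=1$, and in the same way $a=0$.

So $Z$ and $\nabla Z$ lie in $\cK_{[0,1]}$. Applying $\partial_{-1}\partial_2$ to $\nabla Z$ and using \eqref{eq:raise} gives $[\partial_{-1}\partial_2\sB,Z]=0$. The operator $\sB$ is bilinear in $v_0$ and $v_1$. Of these, only $v_0$ involves $u_{-1}$ and only $v_1$ involves $u_2$, both with invertible derivatives. Therefore $Z$ commutes with
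$$h\mapsto xyh+hyx\qquad\text{for all }x,y\in V.$$
Subtracting the operator for the pair $(yx,1)$, we see that $Z$ commutes with left multiplication by $xy-yx$. Commutators and the unit matrix span $V$, so $Z$ commutes with all left multiplications. Taking $y=1$ shows that it also commutes with all right multiplications. Hence $Z$ is a scalar function times the identity. Then $\tilde Z=Z$, and Lemma \ref{lem:const} completes the proof. \qed

\subsubsection*{Proof of Lemma \ref{lem:flux}}

By \eqref{eq:id1}, $s_0=\tr(\tilde v_0e_0)$. Using $X_1\tilde v_0=-\tilde v_0(\tilde v_1-\tilde v_{-1})\tilde v_0$, together with \eqref{eq:Xe} and \eqref{eq:id1}, we find
$$X_1s_0=\tr(\tilde v_0\tilde v_{-1}\tilde v_0e_0)-\tr(e_{-1}v_0v_1v_0).$$
By \eqref{eq:id2}, we may substitute $e_0=\tilde v_1-re_0v_1e_0$ in the first trace and $e_{-1}=v_{-1}-re_{-1}\tilde v_{-1}e_{-1}$ in the second. The two terms containing $r$ cancel by \eqref{eq:id1}, and so
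$$X_1s_0=\tilde\tau-\tau,\qquad \tau=\tr(v_0v_{-1}v_0v_1)\in\cK_{[-2,2]} .$$

Suppose that $\tilde y-y=s_0$ with $y$ local. By Lemma \ref{lem:const}, $X_1y-\tau$ is constant. The first two relations in \eqref{eq:raise} then force $y\in\cK_{[-1,1]}$, and the third gives $\partial_{-2}\partial_2\tau=0$. Since $\partial_{-2}v_{-1}$ and $\partial_2v_1$ are invertible, this means that $\tr(v_0xv_0x')=0$ for all matrices $x$, $x'$. For $x=x'=v_0^{-1}$ the trace equals $N$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{A} V.E. Adler, Painlev\'e type reductions for the non-Abelian Volterra lattices, arXiv:2010.09021.

\bibitem{Am} S.A. Amitsur, Rational identities and applications to algebra and geometry, \emph{J. Algebra} 3 (1966) 304--359.

\bibitem{BRRS} I. Bobrova, V. Retakh, V. Rubtsov, G. Sharygin, Non-Abelian discrete Toda chains and related lattices, arXiv:2311.11124.

\bibitem{CMW} S. Carpentier, A.V. Mikhailov, J.P. Wang, Hamiltonians for the quantised Volterra hierarchy, arXiv:2312.12077.

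\bibitem{FNC} C.M. Field, F.W. Nijhoff, H.W. Capel, Exact solutions of quantum mappings from the lattice KdV as multi-dimensional operator difference equations, \emph{J. Phys. A} 38 (2005) 9503.

\bibitem{GGH} R.N. Garifullin, E.V. Gudkova, I.T. Habibullin, Method for searching higher symmetries for quad graph equations, arXiv:1104.0493.

\bibitem{GHY} R.N. Garifullin, I.T. Habibullin, R.I. Yamilov, Peculiar symmetry structure of some known discrete nonautonomous equations, arXiv:1501.05435.

\bibitem{He} I.N. Herstein, Jordan derivations of prime rings, \emph{Proc. Amer. Math. Soc.} 8 (1957) 1104--1110.

\bibitem{KVV} D.S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, Noncommutative rational functions, their difference-differential calculus and realizations, \emph{Multidimens. Syst. Signal Process.} 23 (2012) 49--77.

\bibitem{LP} D. Levi, M. Petrera, Continuous symmetries of the lattice potential KdV equation, arXiv:math-ph/0701079.

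\bibitem{LY} D. Levi, R.I. Yamilov, The generalized symmetry method for discrete equations, \emph{J. Phys. A} 42 (2009) 454012.

\bibitem{MWX} A.V. Mikhailov, J.P. Wang, P. Xenitidis, Recursion operators, conservation laws, and integrability conditions for difference equations, \emph{Theor. Math. Phys.} 167 (2011) 421--443.

\bibitem{MX} A.V. Mikhailov, P. Xenitidis, Second order integrability conditions for difference equations. An integrable equation, arXiv:1305.4347.

\bibitem{R} A.G. Rasin, Infinitely many symmetries and conservation laws for quad-graph equations via the Gardner method, arXiv:1001.0724.

\bibitem{RH} O.G. Rasin, P.E. Hydon, Symmetries of integrable difference equations on the quad-graph, \emph{Stud. Appl. Math.} 119 (2007) 253--269.

\bibitem{TTX} A. Tongas, D. Tsoubelis, P. Xenitidis, Affine linear and $D_4$ symmetric lattice equations: symmetry analysis and reductions, arXiv:0707.3730.

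\bibitem{X09} P. Xenitidis, Integrability and symmetries of difference equations: the Adler--Bobenko--Suris case, arXiv:0902.3954.

\bibitem{X11} P. Xenitidis, Symmetry algebra of discrete KdV equations and corresponding differential-difference equations of Volterra type, arXiv:1105.4779.

\bibitem{X25} P. Xenitidis, Noncommutative discrete equations, symmetries and reductions, arXiv:2507.04472.

\bibitem{Y} R.I. Yamilov, Symmetries as integrability criteria for differential difference equations, \emph{J. Phys. A} 39 (2006) R541--R623.

\end{thebibliography}

\end{document}
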